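\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cI}{{\cal I}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\numberwithin{equation}{section}
\newcommand{\sect}[1]{\bigskip\stepcounter{section}
\begin{center}{\large\bf \thesection. #1}\end{center}}
\newcommand{\itm}[1]{\par\bigskip{\bf #1}}

\begin{document}

\title{\bf Gurau's spectral density is a probability measure\\
for almost all large tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R_T$ be Gurau's resolvent trace of a real symmetric tensor $T$ of
order $p$ on $\bR^N$. For $p=2$ it is the Stieltjes transform of the
empirical eigenvalue distribution. For $p=3$, Jerdee, Kunisky and Moore
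found a tensor for which it is the Stieltjes transform of no probability
measure. We prove that such tensors are exceptional. For every $p\geq 3$,
a Gaussian tensor satisfies
\[
R_T(z)=\int_{\bR}\frac{d_T(x)}{z-x}\,dx,\qquad z\in\bC\setminus\bR,
\tag{I}
\]
with probability $1-O(1/N)$, where $d_T$ is a strictly positive probability
density. As $N\to\infty$, $d_T$ converges to the Wigner--Gurau density.
For a standard Gaussian vector $g$, formula (I) can be rewritten as
\[
E\,e^{is\langle T,g^{\otimes p}\rangle/p}
=\exp\Bigl(-\frac Np\int_{\bR}\log(1-isx)\,d_T(x)\,dx\Bigr),
\tag{II}
\]
so almost all forms of degree $p$ in many Gaussian variables are infinitely
divisible. We also exhibit open sets of tensors for which $R_T$ has
non-real poles. For these, not even a signed measure can give (I).
\end{abstract}

\sect{Introduction}

Wigner's theorem says that the spectral measure of a single large random
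matrix is close to the semicircle law. A counterpart of the semicircle law
for tensors was found by Gurau \cite{G20}, and it has since become the
starting point for a free probability theory of tensors
\cite{B24a,B24b,BB24}. It has remained unclear, however, whether a single
random tensor has a spectral measure at all. In this paper we answer this
question for the Gaussian ensemble.

We fix an integer $p\geq 3$, and we identify a real symmetric tensor $T$ of
order $p$ on $\bR^N$ with the form $T(x)=\langle T,x^{\otimes p}\rangle$.
Let $g$ be a standard Gaussian vector in $\bR^N$. Gurau's {\em partition
function} and {\em resolvent trace} are defined for purely imaginary $z$ by
\begin{equation}\label{defR}
Z_T(z)=E\,e^{T(g)/(pz)},\qquad
R_T(z)=\frac{E\bigl[\,|g|^2e^{T(g)/(pz)}\bigr]}{Nz\,Z_T(z)} .
\end{equation}
The first continues holomorphically to $\bC\setminus\bR$, and the second
meromorphically. Along the imaginary axis one has the asymptotic expansion
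\begin{equation}\label{expansion}
R_T(z)\sim\sum_{k\geq0}\frac{\cI_k(T)}{N}\,z^{-k-1},\qquad z\to\infty .
\end{equation}
Here $\cI_0=N$, and for $k\geq1$ the invariant $\cI_k(T)$ is the $k$-th
cumulant of $T(g)$ divided by $p^{k-1}(k-1)!$ (see \cite{JKM26}). For a
matrix these definitions give $\cI_k(T)=\mathrm{Tr}(T^k)$. We say that $T$
{\em has a spectral measure} $\gamma_T$ if $R_T$ is the Stieltjes transform
of a probability measure $\gamma_T$ on $\bR$.

The {\em Gaussian tensor} is given by
\begin{equation}\label{gauss}
T(x)=\sqrt p\,N^{-(p-1)/2}\sum_{i_1,\ldots,i_p=1}^N
J_{i_1\ldots i_p}\,x_{i_1}\cdots x_{i_p},
\end{equation}
with independent standard Gaussian $J_{i_1\ldots i_p}$. For each fixed $k$,
the expectation of $\cI_k(T)/N$ converges to the $k$-th moment of the
{\em Wigner--Gurau law}. This is the symmetric law on
$\{x: x^2\leq p^p/(p-1)^{p-1}\}$ whose moment of order $2k$ is the
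Fuss--Catalan number $\frac1{pk+1}\binom{pk+1}{k}$. We denote its density
by $d$. The limit was found in \cite{G20}. Bonnin proved that it is
universal, and that each $\cI_k(T)/N$ concentrates \cite{B24a,B24b}.

Bonnin \cite{B24a} asked whether the numbers $\cI_k(T)/N$ of an individual
tensor are the moments of a probability measure. Jerdee, Kunisky and Moore
\cite{JKM26} showed that this is not always so, by constructing a cubic
form on $\bR^{27}$ with $\cI_4(T)<0$. Their example leaves two questions
open. The first is whether $\gamma_T$ exists for the random tensors to
which the limit theorems refer, and whether it then converges to the
Wigner--Gurau law. The second, raised in \cite{JKM26}, is whether general
tensors can be handled by letting $\gamma_T$ be a signed measure. Our main
result answers the first question.

\itm{Theorem 1.} {\em Let $p\geq3$ and $\varepsilon>0$. There exists a
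constant $C=C(p,\varepsilon)$ such that, with probability at least $1-C/N$,
the Gaussian tensor has the following properties.

$1^o$ $T$ has a spectral measure $\gamma_T$. Its moments are $\cI_k(T)/N$
for all $k\geq0$, and it has a density $d_T$ which is continuous and
strictly positive on $\bR\setminus\{0\}$.

$2^o$ For every $x\neq0$ we have
\[
|d_T(x)-d(x)|\leq\varepsilon\,|x|^{2/p-1}.
\]
In particular $\gamma_T$ converges to the Wigner--Gurau law in total
variation, in probability.}

\bigskip

The existence of $\gamma_T$ is not affected by rescaling $T$. So part $1^o$
holds on all but a fraction $O(1/N)$ of the Frobenius unit sphere of
symmetric tensors. This cannot be deduced from the convergence of each
moment separately: it asserts that, for one and the same tensor, the Hankel
determinants of $(\cI_k(T))_{k\geq0}$ are positive in every order.

Theorem 1 has a reformulation in classical probability.

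\itm{Theorem 1'.} {\em With probability $1-O(1/N)$ the Gaussian tensor $T$
satisfies
\begin{equation}\label{thorin}
E\,e^{isT(g)/p}=\exp\Bigl(-\frac Np\int_{\bR}\log(1-isx)\,d\gamma_T(x)\Bigr),
\qquad s\in\bR,
\end{equation}
where the expectation is over $g$ alone. For such $T$ the law of $T(g)$ is
infinitely divisible, and even selfdecomposable.}

\bigskip

We now turn to the second question. As noted in \cite{JKM26}, every real
sequence is the moment sequence of some signed measure. So the question has
content only if the signed measure is required to reproduce $R_T$ itself.
In this form the answer is negative.

\itm{Theorem 2.} {\em For every $p\geq3$ and every sufficiently large $N$
there is a non-empty open set of tensors $T$ for which $R_T$ has a pole in
$\bC\setminus\bR$. For these tensors $R_T$ is not the Stieltjes transform
of any signed measure on $\bR$.}

\bigskip

The proof of Theorem 1 separates the length of $g$ from its direction. This
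expresses $Z_T$ as a one-dimensional integral of the partition function of
the spherical $p$-spin model, taken at complex temperatures. On and near
the support of $d$, the relevant temperatures are high enough for a second
moment estimate. Farther out they are not, and the quantity whose sign we
need is exponentially small. There we use an exact inequality for the
radial integral (Lemma 5.2.3), together with the differentiability of the
limiting free energy. The distribution of $T$ enters only through four
conditions, listed in Definition 2.4. We verify them for the Gaussian
tensor only, and we make no claim about other laws of the entries.

The paper has six further sections. Section 2 performs the reduction to
one-dimensional integrals, and Section 3 contains the probabilistic
estimates. The bulk and the edge are treated in Section 4, and the tails in
Section 5. Theorems 1 and 1' are proved in Section 6, and Theorem 2 in
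Section 7.

\sect{Some basic integrals}

{\bf 2.1 Notation.} Throughout the paper $q=p/2$ and $n=N/2$. Powers and
logarithms are principal, and $\bC^+$ is the open upper half-plane. We put
\[
u_0=\frac9{10},\qquad r_1=u_0^{1/p},\qquad
\rho_*=\frac p{p-2}=\frac q{q-1},\qquad
u_*=\frac{\rho_*-1}p\leq\frac23 .
\]
Write $g=\sqrt{N\rho}\,\theta$ with $|\theta|=1$. Then $\theta$ is uniform
on the sphere, and $\rho$ is independent of $\theta$, with density
$c_N\rho^{n-1}e^{-n\rho}$, where $c_N=n^n/\Gamma(n)$. To a tensor $T$ we
attach the bounded random variable $X_T=N^{q-1}T(\theta)/\sqrt p$. Then
\begin{equation}\label{tz}
\frac{T(g)}{pz}=Nt\rho^qX_T,\qquad\mbox{where }\ t=\frac1{\sqrt p\,z}.
\end{equation}

\itm{2.2 Definition.} Let $N\geq4$, and let $X$ be a real random variable
with all exponential moments finite. For $b\in\bC$ we put
\[
M(b)=E\,e^{NbX},\qquad a(b)=M(b)\,e^{-nb^2}.
\]
For $j\in\{0,1\}$ and $t\neq0$ with $\im t\geq0$ we put
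\begin{equation}\label{Zj}
Z_j(t)=c_N\int\rho^{n+j-1}e^{-n\rho}M(t\rho^q)\,d\rho ,
\end{equation}
where the integral is along the ray $\arg\rho=(\pi/2-\arg t)/q$. On this
ray $|M(t\rho^q)|\leq1$ and $|\arg\rho|\leq\pi/p\leq\pi/3$, so the integral
converges. We also put $Z_j(0)=1$ and $Q=Z_1/Z_0$.

\itm{2.3 Remark.} $1^o$ Let $v=t^{-1/q}$. The substitution $\rho=vw$ gives
\begin{equation}\label{Ij}
Z_j(t)=c_Nv^{n+j}I_j(v),\qquad
I_j(v)=\int_0^{\infty e^{i\pi/p}}w^{n+j-1}e^{-nvw}M(w^q)\,dw .
\end{equation}
Hence $Z_j$ is holomorphic in $\bC^+$, and $tZ_0'=\frac Np(Z_1-Z_0)$. By
dominated convergence in (\ref{Zj}), $Z_j$ is continuous on $\bC^+\cup\bR$.

$2^o$ Suppose that $X=X_T$, and relate $z$ and $t$ as in (\ref{tz}). On the
imaginary axis $Z_T(z)=Z_0(t)$ and $R_T(z)=Q(t)/z$. These formulas give the
continuations of $Z_T$ and $R_T$ to $\im z<0$, and complex conjugation
gives them for $\im z>0$. By $1^o$,
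\begin{equation}\label{logder}
R_T(z)=\frac1z-\frac pN\,\frac{Z_T'(z)}{Z_T(z)} .
\end{equation}

$3^o$ Replacing $X$ by $-X$ changes $Z_j(t)$ into
$\overline{Z_j(-\overline t)}$. It is enough to check this on the imaginary
axis, where it is clear.

$4^o$ We use a superscript $\circ$ for the objects attached to a centred
Gaussian $X$ of variance $1/N$. Thus $a^\circ\equiv1$. We will need the
fact that {\em $Z_0^\circ$ has no zeros in $\bC^+$}. Indeed,
$Z_0^\circ(t)$ is the Laplace transform of $n\rho^p$, continued to the
point $\lambda=-t^2$. By a theorem of Bondesson (\cite{Bo79}; see also
\cite{Bo92}, Chapter 5), a power $\geq1$ of a gamma variable is a
generalized gamma convolution. This means that its Laplace transform has
the form
\[
\exp\Bigl(-c\lambda-\int_0^\infty\log(1+\lambda/y)\,dU(y)\Bigr),
\]
with $c\geq0$ and $U$ a positive measure. Such a function is holomorphic
and non-zero on $\bC\setminus(-\infty,0]$.

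\itm{2.4 Definition.} Let $X_N$ be real random variables, where $N$ runs
through an infinite set of integers. We call the sequence {\bf regular} if
the following conditions hold as $N\to\infty$.

(R1) $a(b)\to1$ uniformly for $|b|^2\leq u_0$.

(R2) $\int_{r_1}^\infty r^n|M(ir^q)|\,dr\leq(r_1e^{-u_0})^n\,e^{o(n)}$.

(R3) $N^{-1}\log M(b)\to F(b)$ for all $b\in\bR$, where $F$ is
differentiable.

(R4) There is a constant $K$ such that $|X_N|\leq K$ for all $N$.

\medskip

If $(X_N)$ is regular, then so is $(-X_N)$. The Gaussian variables of
Remark 2.3.4 satisfy (R1). They also satisfy (R2), because $\log r-r^p$ is
decreasing for $r\geq r_1$.

\sect{Regularity of the Gaussian tensor}

In this section $X=X_T$ with $T$ as in (\ref{gauss}), and $\bE$ denotes the
expectation over $J$. Thus
$NX=\sqrt N\sum J_{i_1\ldots i_p}\theta_{i_1}\cdots\theta_{i_p}$. As a
function of $\theta$, this is a centred Gaussian field with covariance
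$N\langle\theta,\theta'\rangle^p$, the Hamiltonian of the spherical
$p$-spin model. Second moments at complex temperature were used for spin
glasses by Derrida \cite{D91}; for zero-free discs see also \cite{BHLLR}.

\itm{3.1 Lemma.} There exists $c>0$ such that the following hold for
$0\leq x\leq1$.

$1^o$ $\sqrt{1-x^2}\,e^{0.92x^3}\leq e^{-cx^2}$.

$2^o$ $\sqrt{1-x^2}\,e^{-u(1-x^3)}\leq e^{-u_0}\sqrt{u_0/u}$ for every
$u\geq u_0$.

\itm{Proof.} $1^o$ We have $-\frac12\log(1-x^2)\geq x^2S(x)$, where
$S(x)=\frac12+\frac{x^2}4+\frac{x^4}6+\frac{x^6}8$. So it suffices that
$S(x)>0.92x$ on $[0,1]$. This is clear for $x\leq1/2$. For $x\geq1/2$, the
tangent to the convex function $S$ at $0.8$ gives
$S(x)\geq0.987x-0.029>0.92x$.

$2^o$ We may assume that $y=1-x^3>0$. The function $\sqrt u\,e^{-uy}$ has
its maximum $(2ey)^{-1/2}$ at $u=1/(2y)$, and decreases afterwards. If
$y\geq5/9$, it is therefore enough to consider $u=u_0$, and then $1^o$
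applies. If $y<5/9$, then $x>3/4$, so
$(1-x^2)/y=(1+x)/(1+x+x^2)\leq4/5$. In this case
\[
\sqrt{1-x^2}\,\sqrt{u/u_0}\,e^{-uy}\leq\sqrt{4/(9e)}<0.405<e^{-u_0}.
\qquad\mbox{\bf QED}
\]

\itm{3.2 Remark} {\em (review of the free energy).} By theorems of
Talagrand \cite{T06} (for even $p$) and Chen \cite{C13} (for all $p$),
$N^{-1}\bE\log M(b)$ converges for every real $b$ to the Crisanti--Sommers
value
\[
F(b)=\frac12\inf_\chi\Bigl(b^2\int_0^1ps^{p-1}\chi(s)\,ds
+\int_0^{\hat s}\frac{ds}{\int_s^1\chi}+\log(1-\hat s)\Bigr).
\]
Here $\chi$ runs through the distribution functions on $[0,1]$ with
$\chi(\hat s)=1$ for some $\hat s<1$.

The function $F$ is even and convex in $b$. As an infimum of affine
functions of $b^2$, it is also concave in $b^2$. These properties order its
one-sided derivatives at a point $b\neq0$ in opposite ways, so $F$ is
differentiable there. It is differentiable at $0$ because
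$0\leq F(b)\leq b^2/2$.

\itm{3.3 Proposition.} For $\delta>0$ let $\Omega_N(\delta)$ be the set of
tensors satisfying:

(i) $|a(b)-1|\leq\delta$ for $|b|^2\leq u_0$;

(ii) the integral in (R2) is at most $(r_1e^{-u_0})^ne^{\delta n}$;

(iii) $|N^{-1}\log M(b)-F(b)|\leq\delta$ for
$b\in\delta\bZ\cap[-1/\delta,1/\delta]$;

(iv) $|X|\leq K$.

\noindent
For a suitable $K=K(p)$ and every $\delta>0$, the Gaussian tensor belongs
to $\Omega_N(\delta)$ with probability $1-O(1/N)$.

\itm{Proof.} Let $x$ be the inner product of two independent copies of
$\theta$. Its density on $[-1,1]$ is at most $\sqrt N(1-x^2)^{(N-3)/2}$.
Gaussian integration gives
\begin{equation}\label{second}
\bE\,a(b)=1,\qquad \bE\,|a(b)|^2=E\,e^{N|b|^2x^p},\qquad b\in\bC .
\end{equation}

(i) Let $|b|^2\leq0.92$. From $e^y-1\leq y+y^2e^{|y|}$ and Lemma 3.1.1 we
get
\[
\bE\,|a(b)-1|^2\leq N\,E\,x^p+e^3N^{5/2}\int_{\bR}x^6e^{-c(N-3)x^2}\,dx
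=O(1/N).
\]
We used here that $E\,x^p$ vanishes for odd $p$ and is at most $3/N^2$ for
even $p$. Integrate this bound over the disc $|b|^2\leq0.92$. By the mean
value inequality, $\bE\sup_{|b|^2\leq u_0}|a(b)-1|^2=O(1/N)$. Markov's
inequality shows that (i) fails with probability $O(1/N)$.

(ii) Let $r\geq r_1$ and $u=r^p$. By (\ref{second}), the inequality
$1-x^p\geq1-|x|^3$ and Lemma 3.1.2,
\[
\bE\,|M(ir^q)|^2=E\,e^{-Nu(1-x^p)}
\leq2\sqrt N\,\bigl(e^{-u_0}\sqrt{u_0/u}\,\bigr)^{N-3}.
\]
Hence $\bE\,|M(ir^q)|\leq CN^{1/4}e^{-nu_0}(r_1/r)^{p(N-3)/4}$. Since
$p(N-3)/4-n\to\infty$, the integral in (R2) has expectation
$O\bigl(N^{1/4}(r_1e^{-u_0})^n\bigr)$. So (ii) fails with exponentially
small probability.

(iii) For real $b$, the quantity $N^{-1}\log M(b)$ is a Lipschitz function
of $J$ with constant $|b|/\sqrt N$. By Gaussian concentration and Remark
3.2, each of the finitely many conditions in (iii) fails with exponentially
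small probability.

(iv) Take a $1/(2p)$-net of the unit sphere with at most $(1+4p)^N$ points.
The norm of the $p$-linear form $J$ is at most twice its largest absolute
value on $p$-tuples of points of the net. Each of these values is a
standard Gaussian. For large $K$, a union bound shows that the norm exceeds
$K\sqrt N$ with exponentially small probability. {\bf QED}

\sect{The bulk and the edge}

In this section $v$ is real and non-negative. The value $v=0$ corresponds
to $t=\infty$, and $I_j(0)$ is well defined under (R2). The integrand of
$I_j(v)$ equals $w^{j-1}a(w^q)e^{nf_v(w)}$, where
\[
f_v(w)=\log w-vw+w^p .
\]
We work in the sector $0\leq\arg w\leq\pi/p$, and we put
\[
P_v(w)=wf_v'(w)=1-vw+pw^p .
\]

\itm{4.1 Remark} {\em (a contour through the saddle point).}

$1^o$ The only zero of $P_v'$ in the sector is $r_0=(v/p^2)^{1/(p-1)}$. On
$(0,\pi/p]$ the function $\sin p\varphi/\sin\varphi$ decreases from $p$ to
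$0$, with non-zero derivative. We put $\varphi(r)=0$ for $r\leq r_0$, and
for $r>r_0$ we define $\varphi(r)\in(0,\pi/p]$ by
\[
\frac{\sin p\varphi(r)}{\sin\varphi(r)}=\frac v{pr^{p-1}} .
\]
Let $\Gamma_v(r)=re^{i\varphi(r)}$ and $m_v(r)=\re f_v(\Gamma_v(r))$. We
have
\[
\partial_\varphi\,\re f_v(re^{i\varphi})=-\im P_v(re^{i\varphi})
=vr\sin\varphi-pr^p\sin p\varphi .
\]
So, on the arc $|w|=r$ of the sector, $\re f_v$ decreases strictly up to
the point $\Gamma_v(r)$ and increases after it.

$2^o$ The polynomial $P_v$ is real on $\Gamma_v$, and
$rm_v'(r)=P_v(\Gamma_v(r))$. This function of $r$ has non-zero derivative
for $r\neq r_0$. It decreases on $(0,r_0)$ and tends to $-\infty$ as
$r\to\infty$, so it decreases throughout, starting from $1$. Hence
$\Gamma_v$ contains exactly one zero $w_-(v)$ of $P_v$. The function $m_v$
increases up to $|w_-|$ and decreases afterwards.

$3^o$ The number $P_v(r_0)=1-(1-1/p)vr_0$ is decreasing in $v$ and vanishes
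at one value $v_c$. There are three possibilities.

(a) If $v<v_c$, then $w_-$ is a simple zero and $\im w_->0$.

(b) If $v=v_c$, then $w_-$ is the double zero $w_c=(p(p-1))^{-1/p}$.

(c) If $v>v_c$, then $P_v$ has two simple positive zeros
$w_-<r_0<w_+$. As $v$ increases, $w_-$ decreases from $w_c$ and $w_+$
increases from $w_c$ to $\infty$.

\noindent
In cases (a) and (c) the maximum of $m_v$ is non-degenerate. In case (a),
writing $\varphi=\arg w_-$, the equation $\im(P_v(w_-)/w_-)=0$ gives
$p|w_-|^p=\sin\varphi/\sin(p-1)\varphi\leq1$. Thus $|w_-|<r_1$ in all three
cases.

$4^o$ We define $v_*>v_c$ by $w_+(v_*)^p=u_*$. Then
$v_*w_+(v_*)=\rho_*$. We also put
\[
H(v)=\re f_v(r_1e^{i\pi/p})=\log r_1-vr_1\cos(\pi/p)-u_0 .
\]

\bigskip

The next lemma is what allows us to confine the analysis to the disc where
(R1) holds.

\itm{4.2 Lemma.} $1^o$ $H(v)<\re f_v(w_-)$ for all $v\geq0$.

$2^o$ $H(v)<f_v(w_+)$ for $v_c\leq v\leq v_*$.

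\itm{Proof.} Put $\kappa=\cos(\pi/p)\geq1/2$.

$1^o$ We have
$\re f_v(w_-)\geq m_v(r_1/2)\geq\log(r_1/2)-vr_1\kappa-2^{-p}u_0$. This
exceeds $H(v)$ by at least $\frac78u_0-\log2>0$.

$2^o$ The function $D(v)=f_v(w_+)-H(v)$ has derivative $r_1\kappa-w_+$, so
it is concave. By $1^o$ it is positive at $v_c$. With
$\lambda=r_1/w_+(v_*)>1$ we have
\[
D(v_*)=u_0+u_*-\rho_*+\rho_*\kappa\lambda-\log\lambda .
\]
Since $\kappa\geq1-2/p=1/\rho_*$, we get
$D(v_*)\geq u_0+u_*-\rho_*(1-\kappa)$. For $p=3$ the right-hand side is
$1/15$. For $p\geq4$ it is positive because
$\rho_*(1-\kappa)\leq2-\sqrt2$. {\bf QED}

\itm{4.3 Notation.} We fix $v_1>v_*$ so close to $v_*$ that
$w_+(v_1)<r_1$ and that Lemma 4.2.2 remains true on $[v_c,v_1]$. We put
$t_1=v_1^{-q}$. Note that
\begin{equation}\label{t1}
t_1^2\rho_*^p<u_* .
\end{equation}

\bigskip

At $v_c$ two saddle points merge. We deal with this by Bleistein's
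integration by parts \cite{Bl66}, repeated until the error is exponentially
small.

\itm{4.4 Lemma.} Let $\delta_N\to0$ be real numbers, and let
$\psi(\xi)=\xi^3/3-\delta_N\xi$. Put
\[
A_j=\int_{-\infty}^{\infty e^{i\pi/3}}\xi^je^{n\psi(\xi)}\,d\xi,
\qquad j=0,1 .
\]

$1^o$ We have $\im(A_1\overline{A_0})=\pi/n$, $A_1/A_0\to0$ and
$|A_0|=e^{o(n)}$.

$2^o$ Let $\epsilon>0$, and let $\Lambda$ be the broken line from
$-\epsilon$ through $0$ to $\epsilon e^{i\pi/3}$. Let $\alpha_N$ be
holomorphic on $|\xi|\leq3\epsilon$, real on the real axis, and uniformly
convergent to $\alpha$. Then there exist $\eta>0$ and real numbers
$\lambda_N\to\alpha(0)$, $\mu_N\to\alpha'(0)$ such that
\[
\int_\Lambda\alpha_N\,e^{n\psi}\,d\xi=\lambda_NA_0+\mu_NA_1+O(e^{-\eta n}).
\]

\itm{Proof.} $1^o$ Let $W=\pi(\mathrm{Bi}+i\,\mathrm{Ai})$ and
$x=n^{2/3}\delta_N$. Then $A_0=n^{-1/3}W(x)$ and $A_1=-n^{-2/3}W'(x)$. The
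first claim is the Wronskian identity for the Airy functions. Their
standard asymptotics (\cite{O74}, Chapter 11) give
$|W'/W|\leq C(1+|x|)^{1/2}$ on $\bR$, and this implies the other two
claims.

$2^o$ We may assume that $|\delta_N|\leq\epsilon^2$. Let $\|\cdot\|_r$ be
the supremum norm on $|\xi|\leq r$, where $2\epsilon\leq r\leq3\epsilon$. A
holomorphic function $\beta$ on this disc has a unique decomposition
\[
\beta(\xi)=\lambda(\beta)+\mu(\beta)\,\xi+(\xi^2-\delta_N)\,B\beta(\xi).
\]
By Cauchy's formula and the maximum principle, $|\lambda(\beta)|$,
$|\mu(\beta)|$ and $\|B\beta\|_r$ are at most $C\|\beta\|_r$, with $C$
depending only on $\epsilon$. If $\beta$ is real on the real axis, then so
are all three terms. Put $L\beta=-(B\beta)'$. Integration by parts gives
\begin{equation}\label{parts}
\int_\Lambda\beta e^{n\psi}
=\int_\Lambda\bigl(\lambda(\beta)+\mu(\beta)\xi\bigr)e^{n\psi}
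+\frac1n\bigl[B\beta\,e^{n\psi}\bigr]_{\partial\Lambda}
+\frac1n\int_\Lambda(L\beta)e^{n\psi}.
\end{equation}

Shrinking the radius by $\epsilon/k$ at each of $k$ steps, we obtain from
Cauchy's estimate that
$\|L^k\beta\|_{2\epsilon}\leq(Ck/\epsilon)^k\|\beta\|_{3\epsilon}$. Let
$k_N=\lfloor\epsilon n/(Ce)\rfloor$. Then
\[
n^{-k}\|L^k\alpha_N\|_{2\epsilon}\leq\frac k{k_N}\,e^{-k}\,
\|\alpha_N\|_{3\epsilon},\qquad1\leq k\leq k_N .
\]
We apply (\ref{parts}) $k_N$ times, and we put
\[
\lambda_N=\sum_{k<k_N}n^{-k}\lambda(L^k\alpha_N),\qquad
\mu_N=\sum_{k<k_N}n^{-k}\mu(L^k\alpha_N).
\]
The terms with $k\geq1$ contribute $O(1/n)$. The terms with $k=0$ tend to
$\alpha(0)$ and $\alpha'(0)$.

On the two rays which contain $\Lambda$ we have
$\re\psi\leq-|\xi|^3/3+|\delta_N\xi|$. So the boundary terms are
exponentially small, and so is the error made by extending $\Lambda$ to
infinity. The last remainder is $O(e^{-k_N+o(n)})$. {\bf QED}

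\itm{4.5 Proposition.} Assume (R1) and (R2). Then, uniformly for
$0\leq v\leq v_1$,
\[
I_0(v)/I_0^\circ(v)\to1,\qquad I_1(v)/I_0(v)\to w_-(v),
\]
the denominators being non-zero for large $N$. Moreover, for large $N$ we
have $\im(I_1/I_0)>0$ on all of $[0,v_1]$.

\itm{Proof.} By compactness it suffices to prove the statements at
$v=v_N$, for an arbitrary subsequence along which $v_N$ has a limit
$v_\infty$.

We deform the ray in (\ref{Ij}) into a contour $\cC_v$. It follows
$\Gamma_v$ up to radius $r_1$, then the arc $|w|=r_1$ up to
$r_1e^{i\pi/p}$, and then the original ray. By (R1), (R2) and Remark 4.1.1,
the last two pieces contribute at most
\begin{equation}\label{rest}
\exp\bigl(n\max\{m_v(r_1),H(v)\}+o(n)\bigr).
\end{equation}

{\em Case 1: $v_\infty\neq v_c$.} By Lemma 4.2.1 the bound (\ref{rest}) is
exponentially smaller than $|e^{nf_v(w_-)}|$. Laplace's method on
$\Gamma_v$ gives
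\begin{equation}\label{lap}
I_j(v)=(w_-^j+o(1))\,K_N,\qquad |K_N|\asymp n^{-1/2}|e^{nf_v(w_-)}|,
\end{equation}
where $K_N$ does not depend on $X_N$. Indeed, the integral of
$|w^{j-1}e^{nf_v}|$ over this piece is $O(|K_N|)$, so (R1) allows us to
replace $a$ by $1$. This proves the two limits. If $v_\infty<v_c$, then
$\im w_-(v_\infty)>0$ and the proof is complete.

Suppose that $v_\infty>v_c$, so that $K_N>0$. To find $\im I_j$ we use
another contour. It follows the real axis up to $w_+$, then the arc
$|w|=w_+$ until it meets $\Gamma_v$, and then $\cC_v$. The first piece
contributes a real number. On the next pieces $\re f_v$ decreases strictly
until radius $r_1$ is reached, by Remark 4.1. By the choice of $v_1$, the
bound (\ref{rest}) is exponentially smaller than $e^{nf_v(w_+)}$. The arc
leaves $w_+$ vertically and $f_v''(w_+)>0$. So Laplace's method gives
$\im I_j=(w_+^j+o(1))K_N'$ with $K_N'>0$. Together with (\ref{lap}), this
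yields
\[
\im(I_1\overline{I_0})=\im I_1\,\re I_0-\re I_1\,\im I_0
=(w_+-w_-+o(1))\,K_NK_N'>0 .
\]

{\em Case 2: $v_\infty=v_c$.} We have $f_{v_c}'''(w_c)>0$. By the theorem
of Chester, Friedman and Ursell \cite{CFU57}, there is a holomorphic change
of variable $w=w(\xi,v)$ near $(0,v_c)$ such that
\[
f_v(w)=h(v)+\xi^3/3-\delta(v)\xi,\qquad
w(0,v_c)=w_c,\quad\partial_\xi w(0,v_c)>0,\quad\delta(v_c)=0 .
\]
These conditions determine $w$, $h$ and $\delta$, so all three are real for
real arguments. Fix a small $\epsilon>0$.

The contour $\cC_{v_c}$ arrives at $w_c$ along the real axis and leaves it
vertically, and away from $w_c$ it lies in the set $\re f_{v_c}<h(v_c)$. In
the variable $\xi$ it therefore leaves $0$ through the sector
$\pi/6<\arg\xi<\pi/2$, in which $\re\xi^3<0$. We deform it inside this
sector so that it contains $w(\Lambda,v_c)$. On the rest of the contour
$\re f_{v_c}\leq h(v_c)-2\eta$ for some $\eta>0$. For $v$ near $v_c$ we
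keep this remaining part, and we join it to $w(\Lambda,v)$ by two short
segments. Put $w_0=w(0,v)$. Using (R2) on the final ray, we obtain
\begin{align*}
e^{-nh(v)}I_0&=\int_\Lambda\alpha_Ne^{n\psi}\,d\xi+O(e^{-\eta n}),\\
e^{-nh(v)}(I_1-w_0I_0)&=\int_\Lambda\beta_Ne^{n\psi}\,d\xi+O(e^{-\eta n}),
\end{align*}
where $\delta_N=\delta(v_N)$, $\alpha_N=a(w^q)w^{-1}\partial_\xi w$ and
$\beta_N=(w-w_0)\alpha_N$.

By (R1), Lemma 4.4 applies to both integrals. The limits $\alpha,\beta$ do
not depend on $(X_N)$, and they satisfy $\alpha(0)>0$, $\beta(0)=0$ and
$\beta'(0)>0$. Hence $I_0=e^{nh(v)}(\alpha(0)+o(1))A_0$ and
$I_1-w_0I_0=o(I_0)$, which proves the two limits. Since $w_0$ and the
coefficients in Lemma 4.4.2 are real, we also get
\[
\im(I_1\overline{I_0})
=e^{2nh(v)}\bigl(\alpha(0)\beta'(0)+o(1)\bigr)\frac\pi n>0 .
\qquad\mbox{\bf QED}
\]

\sect{A positivity property of the radial integral}

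It remains to consider $0<t\leq t_1$. As $t$ decreases, the saddle point
$w_+$ leaves the disc where (R1) holds. We therefore change the order of
integration, and integrate first over $\rho$.

\itm{5.1 Definition.} Put $\ell(\rho)=\log\rho-\rho$ and
$h_s(\rho)=\ell(\rho)+2s\rho^q$ for $s\in\bR$. Let $V$ be the curve
$\rho=(\rho_*^q+iy)^{1/q}$, $y\geq0$. We define
\[
\zeta_j(s)=c_N\int_{[0,\rho_*]\cup V}\rho^{j-1}e^{nh_s(\rho)}\,d\rho,
\qquad j=0,1 .
\]
For $t>0$ the ray in (\ref{Zj}) can be moved to $[0,\rho_*]\cup V$, because
$M$ is bounded on vertical strips. Hence
\begin{equation}\label{mix}
Z_j(t)=E\,\zeta_j(tX).
\end{equation}
On $[\rho_*,\infty)$ the function $(\rho-1)/(p\rho^q)$ decreases strictly
from $s_*=u_*\rho_*^{-q}$ to $0$. We denote its inverse by $\sigma$. Thus
$\sigma(s)$ is a critical point of $h_s$, for $0<s<s_*$.

\bigskip

The third part of the next lemma is proved by integrating along an exact
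path of steepest descent, in the manner of Zolotarev's formula for stable
densities \cite{Z86}.

\itm{5.2 Lemma.} $1^o$ If $s\leq0$, then $\zeta_0(s)$ and $\zeta_1(s)$ are
real.

$2^o$ We have
$\int_V|\rho^{j-1}e^{n\ell(\rho)}|\,|d\rho|\leq Ce^{n\ell(\rho_*)}$, with
$C=C(p)$. Consequently, for every $s\in\bR$,
\[
|\im\zeta_j(s)|\leq Cc_N\exp\bigl(n\ell(\rho_*)+Ns\rho_*^q\bigr).
\]

$3^o$ For $0<s<s_*$ and every $N$ we have
\[
\im\zeta_1(s)\geq\rho_*\,\im\zeta_0(s)>0 .
\]
Moreover $n^{-1}\log(\im\zeta_0(s)/c_N)\to h_s(\sigma(s))$, locally
uniformly on $(0,s_*)$.

\itm{Proof.} $1^o$ The contour can be moved to the positive real axis.

$2^o$ Write the points of $V$ as $\rho=re^{i\varphi}$, so that
$r\geq\rho_*$ and $0\leq q\varphi<\pi/2$. Then
\[
\frac d{dy}\,\re\ell(\rho)=\frac{\sin q\varphi-r\sin(q-1)\varphi}{qr^q}
\leq0,
\]
because $\sin(q-1)\varphi\geq\rho_*^{-1}\sin q\varphi$ by the concavity of
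the sine. So $\re\ell\leq\ell(\rho_*)$ on $V$. The first claim follows
because $\rho^{j-1}e^{\ell(\rho)}$ is integrable on $V$. The second follows
because $[0,\rho_*]$ contributes a real number.

$3^o$ Fix $\varphi\in(0,\pi/q)$. The function
\begin{equation}\label{imh}
r\mapsto\im h_s(re^{i\varphi})=\varphi-r\sin\varphi+2sr^q\sin q\varphi
\end{equation}
is strictly convex. Its minimum is attained at the point $\hat r$ given by
$\hat r^{\,q-1}=\sin\varphi/(2sq\sin q\varphi)$, and it equals
$\varphi-\hat r\sin\varphi/\rho_*$. The Taylor coefficients of
$\log(\sin x/x)$ are non-positive, so
$(\sin\varphi/\varphi)^q\geq\sin q\varphi/(q\varphi)$. Hence
\[
\Bigl(\frac{\hat r\sin\varphi}\varphi\Bigr)^{q-1}\geq\frac1{2sq^2}
>\frac1{2s_*q^2}=\rho_*^{q-1},
\]
and the minimum is negative.

Let $r(\varphi)$ be the larger zero of (\ref{imh}). It is a simple zero, so
it depends smoothly on $\varphi$ and $s$. After dividing (\ref{imh}) by
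$\varphi$, we see that it extends smoothly to $\varphi=0$, with
$r(0)=\sigma(s)$. It tends to infinity as $\varphi\to\pi/q$, since $\hat r$
does. At this zero the derivative of (\ref{imh}) is positive, that is,
\begin{equation}\label{key}
0<\im\bigl(\rho h_s'(\rho)\bigr)=q(r\sin\varphi-\varphi)-r\sin\varphi
=(q-1)(r\sin\varphi-\rho_*\varphi).
\end{equation}
The function $k(\varphi)=h_s(r(\varphi)e^{i\varphi})$ is real, and
$k'=\rho h_s'(\rho)\,(r'/r+i)$. It follows that
$k'=-\im(\rho h_s'(\rho))\,|r'/r+i|^2<0$.

We move the contour of $\zeta_j$ to the segment $[0,\sigma(s)]$ followed by
the curve $r(\varphi)e^{i\varphi}$. This is allowed because on a large
circle of radius $r$, between the two contours, $\re h_s\leq-r/4$. Indeed,
for $\varphi\leq2\pi/5$ we have $\cos\varphi>0.3$ and
$\re\rho^q\leq\rho_*^q$, while for $2\pi/5\leq\varphi\leq\pi/q$ we have
$\cos q\varphi<-0.3$. We obtain
\[
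\im\zeta_0(s)=c_N\int_0^{\pi/q}e^{nk}\,d\varphi,\qquad
\im\zeta_1(s)=c_N\int_0^{\pi/q}e^{nk}\,d(r\sin\varphi).
\]
The first formula shows that $\im\zeta_0(s)>0$, and gives its logarithmic
asymptotics. Finally, an integration by parts gives
\[
\im\zeta_1(s)-\rho_*\im\zeta_0(s)
=c_N\int_0^{\pi/q}(r\sin\varphi-\rho_*\varphi)(-nk')\,e^{nk}\,d\varphi,
\]
which is non-negative by (\ref{key}). {\bf QED}

\itm{5.3 Proposition.} Let $(X_N)$ be regular. Then, uniformly for
$0<t\leq t_1$ and with $v=t^{-1/q}$,
\[
Z_0(t)/Z_0^\circ(t)\to1,\qquad Q(t)\to vw_-(v),
\]
the denominators being non-zero for large $N$. Moreover, for large $N$ we
have $\im Q>0$ on all of $(0,t_1]$.

\itm{Proof.} {\em Step 1: the two limits.} Put
$\phi(\rho)=\ell(\rho)+t^2\rho^p$, for $0\leq t\leq t_1$. The convex
function $\rho\phi'(\rho)=1-\rho+pt^2\rho^p$ is positive at $0$, and by
(\ref{t1}) it is negative at $\rho_*$. So $\phi$ has a unique maximum on
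$(0,\rho_*]$. It is non-degenerate, and it is attained at the point
$\rho_-=vw_-(v)$ (or at $\rho_-=1$ if $t=0$). By compactness,
$\rho_-\leq\rho_*-2\eta$ for some $\eta>0$ independent of $t$.

We compute (\ref{Zj}) along $[0,\rho_*]\cup V$. On the segment, (R1)
applies because of (\ref{t1}). On $V$ we have
$|M(t\rho^q)|\leq M(t\rho_*^q)$, so by Lemma 5.2.2 this piece contributes
$O(c_Ne^{n\phi(\rho_*)})$. Laplace's method gives, uniformly in $t$,
\[
Z_j(t)=(\rho_-^j+o(1))\,K_N(t),
\]
where $K_N(t)>0$ does not depend on $X_N$. The two limits follow.

\medskip

{\em Step 2: reduction of the sign to a comparison.} For large $N$ we have
$\re Z_0>0$, and $\rho'=\re Z_1/\re Z_0$ lies in $[0,\rho_*-\eta]$. Put
$b_*=t\rho_*^q$ and $x_*=s_*/t$. By (\ref{mix}) and Lemma 5.2,
\[
\frac{\im(Z_1\overline{Z_0})}{\re Z_0}
=E\bigl[\im\zeta_1(tX)-\rho'\,\im\zeta_0(tX)\bigr]
\geq c_N(\eta\,U_N-C\,U_N'),
\]
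where
\begin{align*}
U_N&=c_N^{-1}E\bigl[\im\zeta_0(tX);\ 0<X<x_*\bigr],\\
U_N'&=e^{n\ell(\rho_*)}E\bigl[e^{Nb_*X};\ X\geq x_*\bigr].
\end{align*}

Suppose that $t<s_*/K$, with $K$ as in (R4). Then $U_N'=0$. Also $U_N>0$
for large $N$, because (R1) gives $M(1/2)>1$, so that $X>0$ with positive
probability. Thus the claim holds for these $t$. The remaining values of
$t$ form a compact set. It therefore suffices to prove that $U_N'/U_N\to0$
when these quantities are evaluated at points $t_N$ which converge to some
$t\in(0,t_1]$. Below, $b_*$ and $x_*$ refer to this limit $t$.

\medskip

{\em Step 3: the comparison.} For $b\geq b_*$ put $\rho=(b/t)^{1/q}$ and
$\Psi(b)=\ell(\rho)/2$. Then
\[
-\Psi'(b)=\frac{\rho-1}{pt\rho^q},
\]
which decreases strictly from $x_*$ to $0$. In particular $\Psi$ is
strictly convex on $[b_*,\infty)$.

The function $F$ of (R3) is convex and differentiable, so $F'$ is
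continuous and non-decreasing. By (R1) we have $F'(b_*)=b_*>0$. By
(\ref{t1}) we have $b_*^2<u_*=b_*x_*$, so $F'(b_*)<x_*$. Hence there exists
$\hat b>b_*$ such that
\[
\hat x:=F'(\hat b)=-\Psi'(\hat b)\in(0,x_*).
\]
For $s=t\hat x$ we then have $\sigma(s)=(\hat b/t)^{1/q}$ and
$\frac12h_s(\sigma(s))=\Psi(\hat b)+\hat b\hat x$.

Since $F$ is differentiable at $\hat b$, Chernoff's inequality shows that
the law of $X$ tilted by $e^{N\hat bX}$ concentrates at $\hat x$. So for
every $\epsilon>0$,
\[
P(|X-\hat x|\leq\epsilon)\geq
\exp\bigl(N(F(\hat b)-\hat b\hat x-\hat b\epsilon)-o(N)\bigr).
\]
We combine this with Lemma 5.2.3 and let $\epsilon\to0$, to get
\[
\liminf N^{-1}\log U_N\geq F(\hat b)+\Psi(\hat b).
\]
On the other hand, Markov's inequality gives
\[
\limsup N^{-1}\log U_N'\leq F(\hat b)+\Psi(b_*)-(\hat b-b_*)x_* .
\]
The second bound is strictly smaller than the first, because $\Psi$ is
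strictly convex and $\Psi'(b_*)=-x_*$. {\bf QED}

\sect{Proofs of Theorems 1 and 1'}

We first prove a deterministic version of Theorem 1.

\itm{6.1 Theorem.} Let $T=T_N$ be tensors for which the sequence
$(X_{T_N})$ is regular. Then for large $N$ the tensor $T$ has a spectral
measure, with a density $d_T$ which is continuous and strictly positive on
$\bR\setminus\{0\}$. Moreover,
\[
\sup_{x\neq0}\,|x|^{1-2/p}\,|d_T(x)-d(x)|\to0 .
\]

\itm{Proof.} Propositions 4.5 and 5.3 together cover all $t>0$. By Remark
2.3.3, applying them to $(-X_N)$ covers all $t<0$. So for large $N$ we have
\begin{equation}\label{bdry}
|Z_0(t)/Z_0^\circ(t)-1|\leq1/2\quad\mbox{and}\quad t\,\im Q(t)>0,
\qquad t\in\bR\setminus\{0\}.
\end{equation}

By Remark 2.3.4 the quotient $Z_0/Z_0^\circ$ is holomorphic in $\bC^+$. It
is continuous on $\bC^+\cup\bR$. It also has a limit at $\infty$, since by
(R2) and dominated convergence $I_j(v)\to I_j(0)$ as $t\to\infty$, and
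since $I_0^\circ(0)\neq0$. By the maximum principle, the first inequality
in (\ref{bdry}) holds throughout $\bC^+$. Hence $Z_0$ has no zeros there.
It follows that $Q$ is holomorphic in $\bC^+$ and continuous up to $\bR$.
Also $Q(0)=1$, and $Q=vI_1/I_0=O(|t|^{-1/q})$ at $\infty$.

Thus $R_T$ is holomorphic in $\bC\setminus\bR$, and has continuous boundary
values on both sides of $\bR\setminus\{0\}$. It is $O(|z|^{1/q-1})$ at $0$,
and $zR_T(z)\to1$ at $\infty$. Cauchy's formula, applied in the two
half-planes, gives
\[
R_T(z)=\int_{\bR}\frac{d_T(x)}{z-x}\,dx,\qquad
d_T(x)=\frac1{\pi x}\,\im Q\Bigl(\frac1{\sqrt p\,x}\Bigr).
\]
By (\ref{bdry}) the function $d_T$ is strictly positive. By monotone
convergence its integral equals $\lim_{y\to\infty}(-y\,\im R_T(iy))=1$.

By the same two propositions, the functions $Q$ converge uniformly on
$\bR$. By the maximum principle they converge uniformly on
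$\bC^+\cup\bR$, to a function $Q_\infty$ with $Q_\infty(0)=1$. The equation
\[
Q_\infty=1+pt^2Q_\infty^p=1+z^{-2}Q_\infty^p
\]
holds on $\bR$, and hence in $\bC^+$. This is the equation of the
generating function of the Fuss--Catalan numbers. So $Q_\infty/z$ is the
Stieltjes transform of the Wigner--Gurau law, and
$d(x)=\im Q_\infty/(\pi x)$. Finally, the two propositions show that
$|Q-Q_\infty|/|v|\to0$ uniformly on $\bR\setminus\{0\}$. Since
$|v|=(\sqrt p\,|x|)^{2/p}$, the last assertion follows. {\bf QED}

\itm{6.2 Remark} {\em (proofs of Theorems 1 and 1').}

(a) Fix $\varepsilon>0$. We claim that there exist $\delta>0$ and $N_0$
such that, for $N\geq N_0$, every $T\in\Omega_N(\delta)$ has a spectral
measure whose density is as in Theorem 1. If not, we can choose
$N_1<N_2<\cdots$ and counterexamples in $\Omega_{N_k}(1/k)$. These form a
regular sequence; for (R3), one uses convexity to pass from the grids to
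all real $b$. This contradicts Theorem 6.1. Proposition 3.3 now gives the
probability $1-O(1/N)$. The statement on total variation follows from part
$2^o$, because $d$ and $d_T$ are probability densities and $d$ has compact
support.

(b) The Hamburger--Nevanlinna theorem (\cite{A65}, Theorem 3.2.1) says the
following. If the Stieltjes transform of a probability measure has an
asymptotic expansion $\sum m_kz^{-k-1}$ along the imaginary axis, with real
$m_k$, then the $m_k$ are its moments. Applying this to (\ref{expansion})
completes the proof of Theorem 1.

(c) We integrate (\ref{logder}) along the imaginary axis, starting from
$\infty$. This gives (\ref{thorin}). Now
\[
-\log(1-isx)=\int_0^\infty(e^{isxy}-1)\,e^{-y}\,\frac{dy}y .
\]
So $T(g)/p$ is infinitely divisible, with L\'evy measure
\[
\frac Np\Bigl(\int_{\{x:\,xy>0\}}e^{-y/x}\,d\gamma_T(x)\Bigr)\frac{dy}{|y|}.
\]
The factor in brackets decreases in $|y|$ on each half-line. This is
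L\'evy's criterion for selfdecomposability (\cite{S99}, Corollary 15.11),
and Theorem 1' is proved.

\sect{Proof of Theorem 2}

We use the device from \cite{JKM26} of homogenizing a polynomial in one
variable by means of a long sum of squares. Write $x=(x_0,x')$ with
$x'\in\bR^{N-1}$, and put $S(x)=|x'|^2/(N-1)$. Then $S(g)\to1$ in
probability as $N\to\infty$.

\itm{7.1 Lemma.} For all large $N$ there exist a form $T$ of degree $p$ on
$\bR^N$ and a number $s>0$ such that $E\,e^{isT(g)}=0$.

\itm{Proof.} Suppose first that $p$ is odd. We take
$T=(x_0S-x_0^3)\,S^{(p-3)/2}$. The characteristic function of $T(g)$ is
real, and it converges to that of $g_0-g_0^3$. By the method of stationary
phase, as $s\to\infty$,
\[
E\,e^{is(g_0-g_0^3)}=\frac c{\sqrt s}
\Bigl(\cos\Bigl(\frac{2s}{3\sqrt3}-\frac\pi4\Bigr)+o(1)\Bigr),\qquad c>0 .
\]
This is negative for some $s>0$. So for large $N$ the characteristic
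function of $T(g)$ changes sign.

Suppose now that $p$ is even. We take $T_y=(x_0^2-yS)^2S^{(p-4)/2}$, with a
parameter $y>0$. Then $E\,e^{isT_y(g)}\to E\,e^{is(g_0^2-y)^2}$, locally
uniformly in $(y,s)$. The stationary points are $0$ and $\pm\sqrt y$, and
they give
\[
E\,e^{is(g_0^2-y)^2}=\frac{e^{i\pi/4}}{\sqrt{4ys}}
\Bigl(\sqrt2\,e^{-y/2}+e^{i(sy^2-\pi/2)}+o(1)\Bigr)
\]
as $s\to\infty$, locally uniformly in $y$. Write
$sy^2-\pi/2=(2k+1)\pi+\omega$, with $k$ a large integer. The map
$(y,\omega)\mapsto\sqrt2\,e^{-y/2}-e^{i\omega}$ has a non-degenerate zero
at $(\log2,0)$. So it has non-zero winding number along a small circle
around this point. If first $k$ and then $N$ are taken large enough, the
same is true for the map $(y,\omega)\mapsto E\,e^{isT_y(g)}$. This map
therefore vanishes inside the circle. {\bf QED}

\itm{7.2 Remark} {\em (proof of Theorem 2).} For the tensor of Lemma 7.1,
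$Z_T$ vanishes at the non-real point $z=1/(ips)$. It does not vanish
identically in the lower half-plane, since it tends to $1$ at $\infty$. By
(\ref{Zj}), $Z_T$ depends continuously on $T$, locally uniformly in $z$. By
Hurwitz's theorem, $Z_{T'}$ has a non-real zero for every $T'$ close to
$T$. By (\ref{logder}), this zero is a pole of $R_{T'}$. On the other hand,
the Stieltjes transform of a signed measure on $\bR$ is holomorphic in
$\bC\setminus\bR$. This proves Theorem 2.

\begin{thebibliography}{99}

\bibitem{A65} N. I. Akhiezer. {\em The classical moment problem}, Oliver
and Boyd, 1965.

\bibitem{BHLLR} F. Bencs, B. Huang, D. Z. Lee, K. Liu, G. Regts. On zeros
and algorithms for disordered systems: mean-field spin glasses, preprint,
2025.

\bibitem{Bl66} N. Bleistein. Uniform asymptotic expansions of integrals
with stationary point near algebraic singularity, Comm. Pure Appl. Math. 19
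(1966), 353--370.

\bibitem{Bo79} L. Bondesson. A general result on infinite divisibility,
Ann. Probab. 7 (1979), 965--979.

\bibitem{Bo92} L. Bondesson. {\em Generalized gamma convolutions and
related classes of distributions and densities}, Lecture Notes in
Statistics 76, Springer, 1992.

\bibitem{B24a} R. Bonnin. Universality of the Wigner--Gurau limit for
random tensors, arXiv:2404.14144.

\bibitem{B24b} R. Bonnin. Tensorial free convolution, semicircular, free
Poisson and $R$-transform in high order, arXiv:2412.02572.

\bibitem{BB24} R. Bonnin, C. Bordenave. Freeness for tensors,
arXiv:2407.18881.

\bibitem{C13} W.-K. Chen. The Aizenman--Sims--Starr scheme and Parisi
formula for mixed $p$-spin spherical models, Electron. J. Probab. 18
(2013), no. 94.

\bibitem{CFU57} C. Chester, B. Friedman, F. Ursell. An extension of the
method of steepest descents, Proc. Cambridge Philos. Soc. 53 (1957),
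599--611.

\bibitem{D91} B. Derrida. The zeroes of the partition function of the
random energy model, Physica A 177 (1991), 31--37.

\bibitem{G20} R. Gurau. On the generalization of the Wigner semicircle law
to real symmetric tensors, arXiv:2004.02660.

\bibitem{JKM26} M. Jerdee, D. Kunisky, C. Moore. Gurau's spectral density
is not a probability measure for individual real symmetric tensors,
arXiv:2603.05879.

\bibitem{O74} F. W. J. Olver. {\em Asymptotics and special functions},
Academic Press, 1974.

\bibitem{S99} K. Sato. {\em L\'evy processes and infinitely divisible
distributions}, Cambridge University Press, 1999.

\bibitem{T06} M. Talagrand. Free energy of the spherical mean field model,
Probab. Theory Related Fields 134 (2006), 339--382.

\bibitem{Z86} V. M. Zolotarev. {\em One-dimensional stable distributions},
American Mathematical Society, 1986.

\end{thebibliography}

\end{document}
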